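\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Zzw}{\mathcal{ZW}}
\newcommand{\Bbw}{\mathcal{BW}}
\newcommand{\cyc}{\mathsf{Z}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\fcpx}{\mathbf{F}\mathrm{C}_R}
\newcommand{\bcpx}{\mathrm{bC}_R}
\newcommand{\rbc}{r\text{-}\mathrm{bC}_R}
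\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\cell}{\text{-}\mathrm{cell}}
\newcommand{\lra}{\longrightarrow}

\title[Model structures for spectral sequences by transfer]{Model structures for spectral sequences by transfer from cochain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici, Egas Santander, Livernet and Whitehouse constructed cofibrantly generated model structures on filtered complexes and on bicomplexes over a commutative ring, whose weak equivalences are the quasi-isomorphisms on a chosen page of the spectral sequence. We give a short proof of their theorems. In both categories the following page is the cohomology of a complex with representable terms, and the model structures are transferred along this complex from the projective model structure on cochain complexes. We also recover the Quillen equivalences given by shift and d\'ecalage.
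\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A spectral sequence computes cohomology one page at a time. In geometry it often happens that the complex producing it depends on choices, while the pages do not from some point on. The weight filtration in mixed Hodge theory \cite{De} is one example, and the filtered models of Halperin and Tanr\'e \cite{HT} are another. This leads one to fix $r\geq 0$ and to invert the class $\Ee_r$ of \emph{$E_r$-quasi-isomorphisms}, that is, of the morphisms $f$ of filtered complexes, or of bicomplexes, for which $E_{r+1}(f)$ is an isomorphism.
\medskip

Model structures with $\Ee_r$ as weak equivalences were constructed for all $r$, in both categories, by Cirici, Egas Santander, Livernet and Whitehouse \cite{CELW}. Related structures are due to Di Natale \cite{DiN}, for filtered quasi-isomorphisms, and to Muro and Roitzheim \cite{MR}, for bicomplexes in a half plane. The proof in \cite{CELW} checks the hypotheses of Kan's recognition theorem in each category. Trivial fibrations are identified by two separate lifting arguments, and trivial cofibrations are controlled by $r$-cones. For bicomplexes the second step involves $r$-cylinders, an explicit contraction of the $r$-cone, and a homotopy invariance theorem for twisted complexes. Fu, Guan, Livernet and Whitehouse \cite{FGLW} carried the same method over to multicomplexes. Brotherston \cite{Br1,Br2} found intermediate classes of fibrations, and model structures involving two spectral sequences at once are studied in \cite{CLW} and \cite{Hu}.

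The aim of this paper is to derive the theorems of \cite{CELW} from a single elementary fact about cochain complexes. To a filtered complex $A$ we attach the complex
\[
U_r^{p,n}(A)=\{(y,z)\in F_pA^n\oplus Z_{r+1}^{p-r,n+1}(A)\mid z-dy\in F_{p-r-1}A^{n+1}\},\qquad D(y,z)=(z,0).
\]
Its cohomology is $E_{r+1}(A)$. Its differential, seen as a map from cochains to cocycles, is represented exactly by the generating cofibrations of \cite{CELW}. Their lifting property is therefore the usual one which characterizes surjective quasi-isomorphisms of complexes. For a bicomplex $A$, the same statements hold for a quotient $V_r(A)$ of $U_r(\Tot A)$ by a visibly acyclic subcomplex. Moreover, the generating trivial cofibrations have domain $0$, so attaching them only adds direct summands. No cylinders, cones or homotopies are needed.
\medskip

The model structures are listed in Tables \ref{tab1} and \ref{tab2}. All of them are right proper and cofibrantly generated, and the generating sets are those of \cite{CELW}. We write $J_{[a,b]}=\bigcup_{a\leq k\leq b}J_k$, and $\Ww_r$ for the class of morphisms $f$ such that $Z_r(f)$ is a quasi-isomorphism.

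\begin{table}[h]\caption{Filtered complexes (Theorems \ref{T:fil} and \ref{T:filZ})}\label{tab1}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcll}
&weak equiv.&fibrations: surjectivity of&generating sets\\
\hline
$(\mathrm{A}_r)$&$\Ee_r$&$Z_r(f)$&$I_r$ and $J_r$\\
$(\mathrm{B}_r)$&$\Ee_r$&$Z_0(f)$ and $E_k(f)$, $0\leq k\leq r$&$I_r\cup J_{[0,r-1]}$ and $J_{[0,r]}$\\
$(\mathrm{C}_r)$&$\Ww_r$&$Z_r(f)$&$I''_r$ and $J_r$
\end{tabular}
\end{table}

\begin{table}[h]\caption{Bicomplexes (Theorem \ref{T:bi})}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcll}
&weak equiv.&fibrations: surjectivity of&generating sets\\
\hline
$(\mathrm{A}'_r)$&$\Ee_r$&$f$ and $ZW_r(f)$&$I_r$ and $J_0\cup J_r$\\
$(\mathrm{B}'_r)$&$\Ee_r$&$E_k(f)$, $0\leq k\leq r$&$I_r\cup J_{[1,r-1]}$ and $J_{[0,r]}$
\end{tabular}
\end{table}

The proofs also give Brotherston's intermediate structures. Theorem \ref{T:dec} recovers the Quillen equivalences of \cite{CELW} between the structures on filtered complexes for different $r$. Apart from the construction of the spectral sequence of a filtered complex, we quote only Kan's theorem and the right properness of model categories in which all objects are fibrant.

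Several ingredients are not new. The witness cycles, the representing objects and the vanishing of their later pages come from \cite{CELW}, and are redone here. The closest precursor of our complexes is the observation that the cokernel of a generating cofibration again represents cycles \cite[Lemmas 3.2 and 4.12]{CELW}; see also \cite[Lemma 3.8]{FGLW} and \cite{Hu}. The complex $U_r$ is a mapping cone between consecutive steps of Deligne's d\'ecalage \cite{De}, and for $r=0$ such cofibres detect the weak equivalences of Gwilliam and Pavlov \cite{GP}. The complex $V_r$ is a cochain version of the Cartan--Eilenberg description of $E_{r+1}^p$ as the image of $H(F_p/F_{p-r-1})$ in $H(F_{p+r}/F_{p-1})$ \cite[Chapter XV]{CE}. Proposition \ref{P:transfer} is an additive form of the transfer principle of Kan and Crans \cite{Cr}, \cite[Theorem 11.3.2]{Hir}. What is new, as far as we know, is that the model structures of \cite{CELW} are transferred along $U_r$ and $V_r$, and the proof that results.
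\medskip

Section \ref{S:prelim} fixes conventions and proves the transfer criterion. It is applied to filtered complexes in Section \ref{S:fil} and to bicomplexes in Section \ref{S:bi}.

\subsection*{Notation}
Modules are taken over a commutative unital ring $R$, and $r\geq 0$ is an integer. We index by the filtration degree $p$ and the total degree $n$, so that our $(p,n)$ is the bidegree $(p,n+p)$ of \cite{CELW}. Surjectivity is always meant in every bidegree. Numbered references to \cite{CELW} are to its first arXiv version.

\section{Preliminaries}\label{S:prelim}

\subsection{Bigraded complexes}

An \emph{$r$-bigraded complex} is a family of modules $K^{p,n}$, for $p,n\in\ZZ$, with maps $D:K^{p,n}\to K^{p-r,n+1}$ such that $D^2=0$. It is just a family of cochain complexes, one for each value of $p+rn$. We write $\rbc$ for the category of these, $\cyc(K)$ for the cocycles and $H(K)$ for the cohomology. The following lemma is standard.

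\begin{lem}\label{L:basic}
Let $g:K\to L$ be a morphism in $\rbc$.
\begin{enumerate}
\item The map $g$ is a surjective quasi-isomorphism if and only if, for all $x\in\cyc^{p,n}(K)$ and $y\in L^{p+r,n-1}$ with $Dy=g(x)$, there is $y'\in K^{p+r,n-1}$ with $Dy'=x$ and $g(y')=y$.
\item If $g$ is surjective, then $\cyc(g)$ is surjective if and only if $H(g)$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume the lifting condition. The case $x=0$ shows that cocycles lift to cocycles. Given any $y$, lift $Dy$ to a cocycle $x$; the condition then lifts $y$. Thus $g$ is surjective. The case $y=0$ shows that $\Ker\, g$ is acyclic, so $g$ is a quasi-isomorphism. Conversely, let $g$ be surjective with acyclic kernel and let $y''$ be any lift of $y$. The cocycle $x-Dy''$ of $\Ker\, g$ equals $Du$ for some $u\in\Ker\, g$, and we take $y'=y''+u$.

(2) A surjective morphism is surjective on coboundaries.
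\end{proof}

\subsection{Filtered complexes}

A \emph{filtered complex} is an unbounded cochain complex $(A,d)$ with subcomplexes $F_pA\subseteq F_{p+1}A$, for $p\in\ZZ$. With the filtration-preserving chain maps, these form an additive category $\fcpx$. It is complete and cocomplete: take the limit or colimit of the underlying complexes, and let $F_p$ be respectively the limit of the $F_p$ or the sum of their images. No condition is imposed on the filtration. If one prefers exhaustive filtrations, one replaces each limit by the union of its $F_p$, and nothing else in this paper changes.

The spectral sequence of $A$ is given by $E_0^{p,n}(A)=F_pA^n/F_{p-1}A^n$ and
\begin{equation}\label{E:page}
Z_r^{p,n}(A)=F_pA^n\cap d^{-1}(F_{p-r}A^{n+1}),\qquad
E_{r+1}^{p,n}(A)=\frac{Z_{r+1}^{p,n}(A)}{dZ_r^{p+r,n-1}(A)+Z_r^{p-1,n}(A)}.
\end{equation}
The differential $d$ makes $Z_r(A)$ and $E_r(A)$ into $r$-bigraded complexes, and $H(E_r(A))\cong E_{r+1}(A)$ naturally. Since directed colimits of modules are exact, the functors $F_p$ and $Z_r$ preserve directed colimits.

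\begin{lem}\label{L:short}
Let $A$ be a filtered complex with $H(A,d)=0$, $F_{p-k-1}A=0$ and $F_pA=A$, where $0\leq k\leq r$. Then $E_{r+1}(A)=0$.
\end{lem}

\begin{proof}
Let $x\in Z_{r+1}^{s,n}(A)$. If $s<p-k$ then $x=0$, and if $s>p$ then $x\in Z_r^{s-1,n}(A)$. Otherwise $F_{s-r-1}A=0$ and $F_{s+r}A=A$. Then $dx=0$, so $x=dy$ for some $y$, and $y\in Z_r^{s+r,n-1}(A)$.
\end{proof}

\subsection{Bicomplexes}

A \emph{bicomplex} is a family of modules $A^{i,j}$, for $i,j\in\ZZ$, with commuting differentials $d_0$ and $d_1$ of bidegrees $(0,1)$ and $(-1,0)$. We put $A_p^n=A^{p,n+p}$, the part in \emph{column} $p$ and degree $n$, so that
\[d_0:A_p^n\lra A_p^{n+1}\qquad\text{and}\qquad d_1:A_p^n\lra A_{p-1}^{n+1}.\]
The category $\bcpx$ of bicomplexes is abelian, and its limits and colimits are computed in each bidegree. The \emph{total complex} is the filtered complex with
\[F_p\Tot(A)^n=\prod_{i\leq p}A_i^n,\qquad \Tot(A)^n=\bigcup_pF_p\Tot(A)^n,\qquad d=d_0+(-1)^nd_1.\]
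By definition $E_r(A)=E_r(\Tot A)$. In particular $E_0(A)=A$ and $E_1(A)=H(A,d_0)$.

\subsection{Model categories}

For a set $I$ of morphisms, $I\inj$ is the class of morphisms with the right lifting property with respect to $I$, and $I\cell$ is the class of transfinite composites of pushouts of members of $I$.

\begin{teo}[Kan; see {\cite[Theorem 2.1.19]{Hov}}]\label{T:Kan}
Let $\Cc$ be complete and cocomplete. Let $\Ww$ be a class of morphisms which contains the identities, is closed under retracts and has the two-out-of-three property. Let $I$ and $J$ be sets of morphisms with small domains, such that
\[I\inj=\Ww\cap J\inj\qquad\text{and}\qquad J\cell\subseteq\Ww.\]
Then $\Cc$ has a cofibrantly generated model structure with weak equivalences $\Ww$, generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{teo}

The statement in \cite{Hov} also asks that the members of $J\cell$ be $I$-cofibrations. This follows from $I\inj\subseteq J\inj$.

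We say that a morphism $i:X\to Y$ \emph{represents} a natural transformation if the latter is isomorphic, as an arrow, to $i^*:\Cc(Y,-)\to\Cc(X,-)$.

\begin{prop}\label{P:transfer}
Let $\Cc$ be a complete and cocomplete additive category, and let $U:\Cc\to\rbc$ be an additive functor preserving directed colimits. Let $I$, $J$ and $K$ be sets of morphisms such that:
\begin{enumerate}
\item[(a)] $I$ consists of morphisms representing $D:U^{p+r,n-1}\to\cyc^{p,n}U$, one for each $(p,n)$;
\item[(b)] $f\in J\inj$ if and only if $U(f)$ is surjective;
\item[(c)] every member of $J\cup K$ has the form $0\to P$ with $U(P)$ acyclic.
\end{enumerate}
Then $I\cup K$ and $J\cup K$ are the generating cofibrations and generating trivial cofibrations of a right proper model structure on $\Cc$, whose weak equivalences are the $f$ such that $U(f)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\Ww$ be this class. It has the closure properties required in Theorem \ref{T:Kan}. The domains are small, since each is $0$ or represents a functor $\cyc^{p,n}U$, which preserves directed colimits.

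By (a), $f\in I\inj$ means that $U(f)$ satisfies the lifting condition of Lemma \ref{L:basic}(1). By (b) we get $I\inj=\Ww\cap J\inj$, and hence $(I\cup K)\inj=\Ww\cap(J\cup K)\inj$.

By (c), a member of $(J\cup K)\cell$ is an inclusion $X\to X\oplus\bigoplus_\alpha P_\alpha$ with every $U(P_\alpha)$ acyclic. It lies in $\Ww$ because $U$ preserves direct sums. So Theorem \ref{T:Kan} applies. Every $X\to 0$ lifts against every $0\to P$, so all objects are fibrant, and this implies right properness \cite[Corollary 13.1.3]{Hir}.
\end{proof}

\section{Model category structures on filtered complexes}\label{S:fil}

We first construct the functor $U_r$, and then read off the generating sets from its terms.

\subsection{A complex of cycles and boundaries}

\begin{defi}
For a filtered complex $A$, let
\[U_r^{p,n}(A)=\{(y,z)\in F_pA^n\oplus Z_{r+1}^{p-r,n+1}(A)\mid z-dy\in F_{p-r-1}A^{n+1}\}\]
and $D(y,z)=(z,0)$. As $z\in F_{p-r}A$ and $dz\in F_{p-2r-1}A$, the pair $(z,0)$ lies in $U_r^{p-r,n+1}(A)$. Clearly $D^2=0$, so we have an additive functor $U_r:\fcpx\to\rbc$.
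\end{defi}

\begin{prop}\label{P:U}
There are natural isomorphisms
\[U_r^{p+r,n-1}\cong Z_r^{p+r,n-1}\oplus Z_r^{p-1,n}\qquad\text{and}\qquad\cyc^{p,n}U_r\cong Z_{r+1}^{p,n},\]
under which $D$ becomes $(y,c)\mapsto dy+c$. Consequently $H(U_r(A))\cong E_{r+1}(A)$ naturally.
\end{prop}

\begin{proof}
The cocycles in $U_r^{p,n}(A)$ are the pairs $(x,0)$ with $x\in F_pA^n$ and $dx\in F_{p-r-1}A$, which gives the second isomorphism. For the first, use the coordinates $y$ and $c=z-dy$. The conditions defining $U_r^{p+r,n-1}(A)$ become
\[y\in F_{p+r}A^{n-1},\qquad dy+c\in F_pA^n,\qquad c\in F_{p-1}A^n,\qquad dc\in F_{p-r-1}A^{n+1}.\]
Given the third condition, the second says that $dy\in F_pA^n$. So together they say that $y\in Z_r^{p+r,n-1}(A)$ and $c\in Z_r^{p-1,n}(A)$. Finally $D(y,z)=(dy+c,0)$, and the last claim is \eqref{E:page}.
\end{proof}

\begin{lem}\label{L:surjfil}
For a morphism $f$ in $\fcpx$, the maps $Z_0(f),\dots,Z_r(f)$ are all surjective if and only if $Z_0(f)$ and $E_0(f),\dots,E_r(f)$ are.
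\end{lem}

\begin{proof}
If $Z_k(f)$ is surjective, then so are $E_k(f)$ and $U_k(f)$. Lemma \ref{L:basic}(2), applied to $U_k(f)$, then shows that $Z_{k+1}(f)$ is surjective if and only if $E_{k+1}(f)$ is. Now use induction on $k$.
\end{proof}

\subsection{Representing objects}

Let $R_{(p)}^n$ be a copy of $R$ in degree $n$, with $F_{p-1}=0$ and $F_p=R$. It represents the functor $A\mapsto F_pA^n\cap\Ker\, d$. The filtered complex
\[\Zz_r(p,n)=\bigl(R_{(p)}^n\stackrel{1}{\lra}R_{(p-r)}^{n+1}\bigr)\]
represents $Z_r^{p,n}$, by evaluation on its generator of degree $n$.

\begin{defi}
Let $\Bb_{r+1}(p,n)=\Zz_r(p+r,n-1)\oplus\Zz_r(p-1,n)$, and call $y$ and $c$ the generators of the two summands, in degrees $n-1$ and $n$. Let $\varphi_{r+1}:\Zz_{r+1}(p,n)\to\Bb_{r+1}(p,n)$ be the morphism corresponding to $dy+c$. With $p$ and $n$ running over $\ZZ$, put
\[I_r=\{\varphi_{r+1}:\Zz_{r+1}(p,n)\to\Bb_{r+1}(p,n)\},\qquad J_r=\{0\to\Zz_r(p,n)\},\]
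and let $I_r''$ be the set of inclusions $R_{(p-r)}^{n+1}\to\Zz_r(p,n)$.
\end{defi}

Thus $f\in J_k\inj$ if and only if $Z_k(f)$ is surjective. For a set $T$ of non-negative integers we write $J_T=\bigcup_{k\in T}J_k$.

\subsection{Model category structures}

\begin{teo}\label{T:fil}
Let $r\geq 0$ and $T\subseteq\{0,\dots,r-1\}$. There is a right proper cofibrantly generated model structure on $\fcpx$ in which:
\begin{enumerate}
\item the class of weak equivalences is $\Ee_r$;
\item $f$ is a fibration if and only if $Z_k(f)$ is surjective for all $k\in T\cup\{r\}$;
\item $I_r\cup J_T$ generates the cofibrations and $J_r\cup J_T$ the trivial cofibrations.
\end{enumerate}
For $T=\emptyset$ this is $(\mathrm{A}_r)$, and for $T=\{0,\dots,r-1\}$ it is $(\mathrm{B}_r)$.
\end{teo}

\begin{proof}
Apply Proposition \ref{P:transfer} with $U=U_r$, $I=I_r$, $J=J_r$ and $K=J_T$. Proposition \ref{P:U} shows that $U_r$ preserves directed colimits, that (a) and (b) hold, and that the weak equivalences are $\Ee_r$. Condition (c) is Lemma \ref{L:short} applied to $\Zz_k(p,n)$, for $k\leq r$. The description of the fibrations of $(\mathrm{B}_r)$ in Table \ref{tab1} is Lemma \ref{L:surjfil}.
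\end{proof}

The third family of model structures comes from the functor $Z_r$ itself.

\begin{teo}\label{T:filZ}
Let $r\geq 0$. There is a right proper cofibrantly generated model structure $(\mathrm{C}_r)$ on $\fcpx$ in which:
\begin{enumerate}
\item $f$ is a weak equivalence if and only if $Z_r(f)$ is a quasi-isomorphism;
\item $f$ is a fibration if and only if $Z_r(f)$ is surjective;
\item $I''_r$ generates the cofibrations and $J_r$ the trivial cofibrations.
\end{enumerate}
\end{teo}

\begin{proof}
Apply Proposition \ref{P:transfer} with $U=Z_r$, $I=I_r''$, $J=J_r$ and $K=\emptyset$. Conditions (a) and (b) hold because $R_{(p)}^n$ represents $\cyc^{p,n}Z_r$ and $\Zz_r(p,n)$ represents $Z_r^{p,n}$. For $P=\Zz_r(p,n)$, the map $d:Z_r^{s,n}(P)\to Z_r^{s-r,n+1}(P)$ is the identity of $R$ if $s\geq p$, and is $0\to 0$ otherwise. This gives (c).
\end{proof}

\subsection{Shift and d\'ecalage}

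For $l\geq 0$, the \emph{shift} $S^l$ and the \emph{d\'ecalage} $\Dec^l$ are the endofunctors of $\fcpx$ which keep the underlying complex and change the filtration to
\[F_p(S^lA)^n=F_{p+ln}A^n,\qquad F_p(\Dec^lA)^n=Z_l^{p-ln,n}(A).\]
Substitution gives $\Dec^lS^lA=A$. A chain map $f$ is a morphism $S^lA\to B$ if and only if $f(F_pA^n)\subseteq F_{p-ln}B^n$ for all $p$ and $n$. Since $f$ commutes with $d$, this holds if and only if it is a morphism $A\to\Dec^lB$. So $S^l$ is left adjoint to $\Dec^l$, and the adjunct of $f:S^lA\to B$ is $\Dec^lf$.

\begin{teo}\label{T:dec}
For all $r,l\geq 0$, the pair $(S^l,\Dec^l)$ is a Quillen equivalence from $(\mathrm{A}_r)$ to $(\mathrm{A}_{r+l})$, from $(\mathrm{B}_r)$ to $(\mathrm{B}_{r+l})$, and from $(\mathrm{C}_r)$ to $(\mathrm{C}_{r+l})$.
\end{teo}

\begin{proof}
Since $d^2=0$, an element $x$ lies in $Z_k^{p,n}(\Dec^lA)$ if and only if $x\in F_{p-ln}A^n$ and $dx\in F_{p-ln-l-k}A^{n+1}$. With \eqref{E:page} this gives, as in \cite[1.3.4]{De},
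\[Z_k^{p,n}(\Dec^lA)=Z_{k+l}^{p-ln,n}(A)\qquad\text{and}\qquad E_{k+1}^{p,n}(\Dec^lA)=E_{k+l+1}^{p-ln,n}(A)\qquad(k\geq 0).\]
So in each of the three cases $\Dec^l$ preserves fibrations, and it preserves and reflects weak equivalences. The adjunction is therefore a Quillen adjunction, and $f:S^lA\to B$ is a weak equivalence if and only if its adjunct $\Dec^lf$ is one.
\end{proof}

\section{Model category structures on bicomplexes}\label{S:bi}

The terms of $U_r(\Tot A)$ involve infinitely many columns of $A$, so this functor does not preserve direct sums. We remove all but finitely many columns by dividing by an acyclic subcomplex. Throughout this section $F_p^n$ and $Z_k^{p,n}$ stand for $F_p\Tot(A)^n$ and $Z_k^{p,n}(\Tot A)$.

\subsection{Witness cycles and witness boundaries}

\begin{defi}[{\cite[Definition 4.1]{CELW}}]
Let $A$ be a bicomplex. Put $ZW_0^{p,n}(A)=A_p^n$ and, for $k\geq 1$,
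\[ZW_k^{p,n}(A)=\{(a_0,\dots,a_{k-1})\mid a_i\in A_{p-i}^n,\ d_0a_0=0,\ d_0a_i=d_1a_{i-1}\text{ for }0<i<k\}.\]
Put $BW_1^{p,n-1}(A)=A_p^{n-1}$ and, for $r\geq 1$,
\[BW_{r+1}^{p,n-1}(A)=ZW_r^{p+r,n-1}(A)\oplus A_p^{n-1}\oplus ZW_r^{p-1,n}(A).\]
Define $w_{r+1}:BW_{r+1}^{p,n-1}(A)\to ZW_{r+1}^{p,n}(A)$ by $w_1=d_0$ and, for $r\geq 1$,
\[w_{r+1}(b;a;c)=(d_0a+d_1b_{r-1},\ d_1a+c_0,\ c_1,\dots,c_{r-1}).\]
\end{defi}

Let $\varepsilon=(-1)^{n+1}$, so that $d=d_0-\varepsilon d_1$ in degree $n$. For $k\geq 1$ and elements $a_i\in A_{p-i}^n$, put $\theta(a_0,\dots,a_{k-1})=\sum_i\varepsilon^ia_i\in F_p^n$. Then
\begin{equation}\label{E:theta}
d\theta(a_0,\dots,a_{k-1})=d_0a_0+\sum_{0<i<k}\varepsilon^i(d_0a_i-d_1a_{i-1})-\varepsilon^kd_1a_{k-1},
\end{equation}
and the terms on the right lie in the columns $p,p-1,\dots,p-k$, in this order. Hence $\theta$ identifies $ZW_k^{p,n}(A)$ with the elements of $Z_k^{p,n}$ supported in the columns $>p-k$, and so with $Z_k^{p,n}/F_{p-k}^n$.

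\begin{defi}
Let $N^{p,n}=F_{p-r-1}^n\oplus F_{p-2r-1}^{n+1}$. This is a submodule of $U_r^{p,n}(\Tot A)$, and $D(y,z)=(z,0)$ maps it to $N^{p-r,n+1}$. We define $V_r:\bcpx\to\rbc$ by
\[V_r(A)=U_r(\Tot A)/N.\]
\end{defi}

\begin{prop}\label{P:V}
There are natural isomorphisms
\[V_r^{p+r,n-1}\cong BW_{r+1}^{p,n-1}\qquad\text{and}\qquad\cyc^{p,n}V_r\cong ZW_{r+1}^{p,n},\]
under which $D$ becomes $w_{r+1}$. Moreover $H(V_r(A))\cong E_{r+1}(A)$ naturally.
\end{prop}

\begin{proof}
The complex $N$ is acyclic, since its cocycles are the pairs $(y,0)=D(0,y)$. By Proposition \ref{P:U} and Lemma \ref{L:basic}(2), it follows that $H(V_r(A))\cong E_{r+1}(A)$ and that
\[\cyc^{p,n}V_r(A)\cong Z_{r+1}^{p,n}/F_{p-r-1}^n\cong ZW_{r+1}^{p,n}(A).\]

Now $N^{p+r,n-1}=F_{p-1}^{n-1}\oplus F_{p-r-1}^n$. So every element of $V_r^{p+r,n-1}(A)$ has a representative $(y,z)$ with $y$ supported in the columns $\geq p$. Here $y$ is unique, and $z$ is unique modulo $F_{p-r-1}^n$. By Proposition \ref{P:U}, such an element amounts to an arbitrary pair
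\[y\in Z_r^{p+r,n-1}\text{ supported in the columns }\geq p,\qquad z-dy\in Z_r^{p-1,n}/F_{p-r-1}^n.\]
The component $a\in A_p^{n-1}$ of $y$ is unconstrained, because $da\in F_p^n$. If $r=0$, then $y=a$ and $z\equiv d_0a$ modulo $F_{p-1}^n$, as required. If $r\geq 1$, the pair can be written uniquely as
\[y=\pm\theta(b)+a,\qquad z-dy\equiv\varepsilon\theta(c),\qquad\text{with }(b;a;c)\in BW_{r+1}^{p,n-1}(A).\]
By \eqref{E:theta} in degree $n-1$, we may fix the sign, depending only on $n$ and $r$, so that $d(\pm\theta(b))=d_1b_{r-1}$. Since $da=d_0a+\varepsilon d_1a$, we obtain, modulo $F_{p-r-1}^n$,
\[z\equiv(d_0a+d_1b_{r-1})+\varepsilon(d_1a+c_0)+\sum_{0<i<r}\varepsilon^{i+1}c_i=\theta(w_{r+1}(b;a;c)).\]
All these identifications are natural, because morphisms of bicomplexes preserve columns.
\end{proof}

In particular, $V_r(f)$ is surjective if and only if $f$ and $ZW_r(f)$ are.

\begin{lem}\label{L:surjbi}
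For a morphism $f$ in $\bcpx$, the maps $ZW_0(f),\dots,ZW_r(f)$ are all surjective if and only if $E_0(f),\dots,E_r(f)$ are.
\end{lem}

\begin{proof}
We have $ZW_0(f)=f=E_0(f)$. If $f$ and $ZW_k(f)$ are surjective, then Lemma \ref{L:basic}(2), applied to $V_k(f)$, shows that $ZW_{k+1}(f)$ is surjective if and only if $E_{k+1}(f)$ is. Now use induction on $k$.
\end{proof}

\subsection{Representing objects}

The functor $ZW_0^{p,n}$ is represented by the square $\Zzw_0(p,n)$, which has basis $a$, $d_0a$, $d_1a$, $d_0d_1a$, with $a$ in column $p$ and degree $n$. For $k\geq 1$, let $\Zzw_k(p,n)$ be the staircase with basis $a_i$, $e_i$, for $0\leq i<k$. Here $a_i$ is in column $p-i$ and degree $n$, and
\[d_1a_i=e_i,\qquad d_0a_i=e_{i-1},\qquad d_0e_i=d_1e_i=0,\qquad\text{where }e_{-1}=0.\]
It represents $ZW_k^{p,n}$, since every witness cycle satisfies $d_0d_1a_i=d_1d_0a_i=0$. The functor $BW_{r+1}^{p,n-1}$ is then represented by the corresponding direct sum, denoted $\Bbw_{r+1}(p,n-1)$.

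\begin{defi}
Let $\iota_{r+1}$ be the morphism representing $w_{r+1}$. With $p$ and $n$ running over $\ZZ$, put
\[I_r=\{\iota_{r+1}:\Zzw_{r+1}(p,n)\to\Bbw_{r+1}(p,n-1)\},\qquad J_r=\{0\to\Zzw_r(p,n)\}.\]
\end{defi}

Thus $f\in J_k\inj$ if and only if $ZW_k(f)$ is surjective. As before, $J_T=\bigcup_{k\in T}J_k$.

\begin{lem}\label{L:stair}
For $0\leq k\leq r$ we have $E_{r+1}(\Zzw_k(p,n))=0$.
\end{lem}

\begin{proof}
The columns of the square are acyclic, so its $E_1$-page already vanishes. In the total complex of the staircase, $da_i=e_{i-1}\pm e_i$. This is a triangular matrix with units on the diagonal, so the total complex is acyclic. It lies in the columns $p-k,\dots,p$, and Lemma \ref{L:short} applies.
\end{proof}

\subsection{Model category structures}

\begin{teo}\label{T:bi}
Let $r\geq 0$ and $T\subseteq\{1,\dots,r-1\}$. There is a right proper cofibrantly generated model structure on $\bcpx$ in which:
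\begin{enumerate}
\item the class of weak equivalences is $\Ee_r$;
\item $f$ is a fibration if and only if $ZW_k(f)$ is surjective for all $k\in T\cup\{0,r\}$;
\item $I_r\cup J_T$ generates the cofibrations and $J_0\cup J_r\cup J_T$ the trivial cofibrations.
\end{enumerate}
For $T=\emptyset$ this is $(\mathrm{A}'_r)$, and for $T=\{1,\dots,r-1\}$ it is $(\mathrm{B}'_r)$.
\end{teo}

\begin{proof}
Apply Proposition \ref{P:transfer} with $U=V_r$, $I=I_r$, $J=J_0\cup J_r$ and $K=J_T$. By Proposition \ref{P:V}, each term of $V_r(A)$ is naturally the kernel of a map between finite sums of the modules $A_p^n$, so $V_r$ is additive and preserves directed colimits. The same proposition gives (a) and (b), and shows that the weak equivalences are $\Ee_r$. Condition (c) is Lemma \ref{L:stair}. The description of the fibrations of $(\mathrm{B}'_r)$ in Table \ref{tab2} is Lemma \ref{L:surjbi}.
\end{proof}

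\begin{rmk}
In $(\mathrm{A}_r)$, $(\mathrm{C}_r)$ and $(\mathrm{A}'_r)$, a morphism is a weak equivalence or a fibration exactly when its image under $U_r$, $Z_r$ or $V_r$ respectively is one in the projective model structure on $\rbc$. The remaining structures differ from $(\mathrm{A}_r)$ and $(\mathrm{A}'_r)$ only in that some further acyclic objects are declared to be cofibrant.
\end{rmk}

\end{document}
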